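# The Minimal Surface System Smoothes Expanding Lipschitz Maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lawson and Osserman conjectured that a Lipschitz weak solution of the minimal surface system has a stationary graph. We prove this in every dimension for a class of maps whose gradient may be arbitrarily large and may oscillate arbitrarily much: a bi-Lipschitz weak solution that does not decrease the area of two-planes is real analytic. More generally, in any codimension $m\ge n$, a weak solution is analytic if its graph, viewed over an $n$-plane of the target, satisfies a standard Bernstein condition. The proof rests on a positive solution of an adjoint elliptic equation built from the minors of the gradient. The same method shows, in every dimension $n\geq 3$, that a bi-Lipschitz solution of the inner variational equation of the Dirichlet integral is harmonic.

## 1 Introduction

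Let $u:U\subset\mathbb R^n\to\mathbb R^m$ be a Lipschitz map and $\Sigma\subset\mathbb R^n\times\mathbb R^m$ its graph. We call $u$ a weak solution of the minimal surface system if, in the sense of distributions,

$$\sum_{i,j}\frac{\partial}{\partial x^i}\Big(\sqrt{\det g}\,g^{ij}\frac{\partial u^\alpha}{\partial x^j}\Big)=0,\qquad \alpha=1,\dots,m, \tag{1.1}$$

where $g=I+Du^TDu$ is the induced metric. This says that the volume of $\Sigma$ is critical under deformations in the directions of $\mathbb R^m$. The graph is stationary if its volume is critical under all deformations.

Morrey [13] proved that $C^1$ solutions of (1.1) are analytic. Wang [19] showed that the mean curvature flow instantly smoothes submanifolds with small local Lipschitz norm, and deduced that minimal submanifolds of this kind are smooth. That deduction uses stationarity, since the flow must leave $\Sigma$ fixed. Lawson and Osserman [12, Conjecture 2.1] conjectured that every Lipschitz weak solution of (1.1) is stationary.

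The difficulty is that the area integrand is not convex in higher codimension. For other smooth quasiconvex or polyconvex integrands, Lipschitz weak solutions can be nowhere $C^1$ [14, 16]. Hirsch, Mooney and Tione [8] proved the conjecture for $n=2$, using planar quasiconformal maps; see also [9]. For $n\ge3$, the results I know of require the gradient, its oscillation or its 2-dilation to be small; see Dimler [2] and Tsai and Wang [17, Corollary 5.2]. In this paper we treat the opposite regime.

**Theorem A** *Let $m\ge n\ge2$ and let $u$ be a Lipschitz weak solution of (1.1). Suppose that each point of $\Sigma$ has a neighborhood in $\Sigma$ which is the graph of a Lipschitz map $f$ over an open subset of an $n$-dimensional subspace $L\subset\{0\}\times\mathbb R^m$. Suppose also that the two largest singular values $\mu_1\geq\mu_2$ of $Df$ satisfy*

$$\operatorname{ess\,sup}\ \mu_2^2(\mu_1^2-1)<2. \tag{1.2}$$

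*Then $u$ is real analytic. In particular $\Sigma$ is stationary.*

Condition (1.2) is the strict form of the condition in the Bernstein theorem of Jing and Yang [11], which extends Wang's theorem for area-decreasing maps [18]. It holds if $\mu_1\mu_2\le1$. It also holds if the Jacobian of the projection from $\Sigma$ to $L$ is at least some $K>1/\sqrt8$. So the regularity theorem of [19] holds for weak solutions of (1.1) when the reference planes lie in the target. When $m=n$ we may take $f=u^{-1}$.

**Corollary A** *Let $u:U\subset\mathbb R^n\to\mathbb R^n$ be a locally bi-Lipschitz weak solution of (1.1). If the singular values of $Du$ satisfy $\lambda_i\lambda_j\ge1/\sqrt2$ almost everywhere for all $i\ne j$, then $u$ is real analytic.*

Every bi-Lipschitz map satisfies this inequality after multiplication by a large constant. Letting that constant tend to infinity, (1.1) formally becomes the inner variational equation of the Dirichlet integral for $u^{-1}$. Our argument applies to this equation as well.

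**Theorem B** *Let $n\ge3$ and let $f:V\subset\mathbb R^n\to\mathbb R^n$ be locally bi-Lipschitz. If*

$$\operatorname{div}\Big(\tfrac12|Df|^2I-Df^TDf\Big)=0 \tag{1.3}$$

*in the sense of distributions, then $f$ is harmonic.*

For $n=2$ this is a theorem of Iwaniec, Kovalev and Onninen [10], who use the Hopf differential. Invertibility is needed, because every folding map with $Df\in O(n)$ solves (1.3).

These results do not settle the Lawson–Osserman conjecture. Theorem A says nothing when $m<n$, or when $\Sigma$ is not a graph over a plane in the target. Some hypothesis is necessary for smoothness, because of the cone in [12].

The strategy is as follows. We use the harmonic functions $u^\alpha$ as coordinates on $\Sigma$. In these coordinates the volume element times the coefficient matrix of the equation is a Gram matrix of divergence-free fields. Wherever a slight modification $\Phi$ of the volume element has an upper bound, this identity produces a nonnegative solution of an adjoint equation $\partial_k\partial_l(b^{kl}\beta)=0$. The estimates of Bauman [1] and Fabes and Stroock [3] for such solutions replace the missing Caccioppoli inequality, and give regularity wherever $\Phi$ is nearly maximal. On the regular set $\Phi$ is subharmonic, so near-maximality spreads up to the singular set, which must therefore be empty.

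The use of the Harnack inequality in the last step goes back to Hildebrandt, Jost and Widman [7]. The level set argument in §3 is of the type introduced by Gehring [4].

## 2 Preliminaries

Theorem A is local. Split $\mathbb R^m=L\oplus\mathbb R^{m-n}$ and write $u=(y,w)$. Near a given point, $\Sigma$ is the graph of $f=(x,w):V\to\mathbb R^m$, where $V$ is a ball in $L\cong\mathbb R^n$ with coordinates $y$. The map $y\mapsto x(y)$ is bi-Lipschitz, because $u$ is Lipschitz. After a reflection we may assume that its Jacobian is positive.

For an $m\times n$ matrix $F$, let $F'$ be its first $n$ rows and $F''$ the remaining rows. For some $\Lambda$, $Df$ lies almost everywhere in the compact set

$$\mathcal K=\{F:\ |F|\le\Lambda,\ \ \det F'\ge\Lambda^{-1},\ \ \mu_2^2(\mu_1^2-1)\le2-\Lambda^{-1}\}.$$

The letters $C$ and $c$ denote positive constants depending only on $n$, $m$ and $\Lambda$. Repeated indices $k,l$ are summed, and $\partial_k=\partial/\partial y^k$.

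Define the following smooth functions of $F$:

$$G=I+F^TF,\qquad v=\sqrt{\det G},\qquad a=vG^{-1},\qquad J=\binom{I}{F''},\qquad Y=Ja .$$

At $F=Df$, the matrix $G$ is the induced metric in the coordinates $y$, and the rows $J^\alpha$ of $J$ are the gradients of the $u^\alpha$. Equation (1.1) says that $\int_\Sigma\langle\nabla u^\alpha,\nabla\phi\rangle=0$ for all compactly supported Lipschitz functions $\phi$. This condition is invariant under bi-Lipschitz changes of coordinates, so

$$\operatorname{div}Y(Df)=0\quad\text{in }V, \tag{2.1}$$

where the divergence is taken row by row. The first $n$ rows give $\partial_ka^{kl}=0$.

We first record the ellipticity of (2.1).

**Lemma 2.1** *For $F,X\in\mathcal K$ and a unit vector $\eta$,*

$$|F-X|\le C\Big(\big|(F-X)|_{\eta^\perp}\big|+\big|(Y(F)-Y(X))\eta\big|\Big). \tag{2.2}$$

*Moreover the linear map $b\mapsto[DY(X)(b\otimes\eta)]\eta$ of $\mathbb R^m$ is invertible.*

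*Proof.* After a rotation, $\eta=e_n$. We recover $Fe_n$ from the data $Fe_1,\dots,Fe_{n-1}$ and $Y(F)e_n$.

Let $\gamma$ be the upper left $(n-1)\times(n-1)$ block of $G$, which is known, and let $q=(G_{jn})_{j<n}$. Then

$$ae_n=\frac{\det\gamma}{v}\,(-\gamma^{-1}q,\,1),\qquad G_{nn}=\frac{v^2}{\det\gamma}+q\cdot\gamma^{-1}q .$$

So $ae_n$ determines $v$, $q$ and hence $G$. Since $a^{nn}>0$, the vector $F''ae_n$ determines $F''e_n$. We then know $F'^TF'=G-I-F''^TF''$. This gives the positive number $\det F'$ and the products $F'e_j\cdot F'e_n$ for $j<n$, and these determine $F'e_n$.

Each step is smooth in a neighborhood of the data. Thus $F\mapsto(F|_{\eta^\perp},Y(F)\eta)$ has a smooth left inverse near the compact image of $\mathcal K$. Both statements follow. □

For a constant $\sigma\in(0,1)$, set

$$\Phi(F)=v+\sigma\sum_\alpha a(J^\alpha,J^\alpha).$$

On $\Sigma$ this equals $v(1+\sigma|\nabla u|^2)$. The next lemma fixes $\sigma$. It is the only place where (1.2) is used, and its algebraic part is the inequality of [11].

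**Lemma 2.2** *There is $\sigma=\sigma(n,m,\Lambda)>0$ with the following property. On any open set where $f$ is $C^{1,\alpha}$, it is smooth and*

$$a^{kl}\partial_k\partial_l\big(\Phi(Df)\big)\ge c\,|D^2f|^2. \tag{2.3}$$

*Proof.* On such a set $u$ is $C^1$. By [13] it is analytic, and $\Sigma$ is minimal.

At a point, choose the tangent and normal frames adapted to the singular value decomposition of $Df$, as in [18, 19]. Let $h$ be the second fundamental form and write $h_{ijk}=h_{n+i,jk}$ for $i\le n$. Since $1/v$ is the Jacobian $*\Omega$ of the projection to $L$, the formula for $\Delta{*\Omega}$ in [18] (also [19, (3.1)]) gives

$$\Delta\log v=|h|^2+\sum_{i,j,k}\mu_i\mu_j\,h_{ijk}h_{jik}. \tag{2.4}$$

We show that this quadratic form is positive definite. Put $t_i=\mu_i^2>0$. Condition (1.2) implies $t_j(t_i-1)<2$ for all $i\neq j$. The form splits into independent blocks.

The components $h_{iii}$, and those with normal index greater than $2n$, appear only through positive squares. For $i\ne j$ there is a block

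$$h_{ijj}^2+2\mu_i\mu_j\,h_{ijj}h_{jij}+(2+t_j)\,h_{jij}^2,$$

which is positive definite because $t_it_j<2+t_j$.

Each triple of distinct indices gives a $3\times3$ block, with diagonal entries $2$ and off-diagonal entries $\mu_i\mu_j$. Label the triple so that $t_1\ge t_2\ge t_3$. From $t_2(t_1-1)<2$ we get $t_2<2$. Hence the minor $4-t_2t_3$ is positive, and so is $t_2+t_3-t_2t_3$. Using $t_1<1+2/t_2$, half of the determinant is

$$4-t_2t_3-t_1(t_2+t_3-t_2t_3)>(2-t_2)\Big(1-\frac{t_3}{t_2}\Big)\ge0 .$$

So this block is positive definite too. By compactness of $\mathcal K$, $\Delta\log v\ge c|h|^2$.

The quantity $|\nabla u|^2$ is a smooth function of the tangent plane, and the Gauss map of $\Sigma$ is harmonic [15]. Therefore $|\Delta\log(1+\sigma|\nabla u|^2)|\le C\sigma|h|^2$. For small $\sigma$ we obtain $\Delta\Phi\ge\Phi\,\Delta\log\Phi\ge c|h|^2$. Finally, $v\Delta=a^{kl}\partial_k\partial_l$ and $|D^2f|\le C|h|$. □

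The following identity is the main new ingredient.

**Lemma 2.3** *There are smooth functions $W^1(F),\dots,W^n(F)$, with values in a Euclidean space, such that*

1. *$\langle W^k,W^l\rangle=\Phi\,a^{kl}$;*
2. *$\partial_k\big(W^k(Df)\big)=0$ in the sense of distributions;*
3. *$|(W^k(F)-W^k(X))\eta_k|\ge c|F-X|$ for $F,X\in\mathcal K$ and $|\eta|=1$.*

*Proof.* Let $\hat F=\binom IF:\mathbb R^n\to\mathbb R^{n+m}$, and let $*$ be the Euclidean Hodge star of $\mathbb R^n$. Define

$$N(\eta)=(\wedge^{n-1}\hat F)(*\eta),\qquad Z(\xi,\eta)=(\wedge^{n-2}\hat F)\big({*(\xi\wedge\eta)}\big).$$

In a basis that diagonalizes $G=\hat F^T\hat F$, one checks that

$$\langle N(\eta),N(\eta')\rangle=v\,a(\eta,\eta'),$$

$$\langle Z(\xi,\eta),Z(\xi',\eta')\rangle=a(\xi,\xi')\,a(\eta,\eta')-a(\xi,\eta')\,a(\xi',\eta). \tag{2.5}$$

Set

$$W^k=\Big(N(e_k),\ \big(\sqrt\sigma\,Y^{\alpha k}\big)_\alpha,\ \big(\sqrt\sigma\,Z(J^\alpha,e_k)\big)_\alpha\Big).$$

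Since $Y^{\alpha k}=a(J^\alpha,e_k)$, these identities give property 1.

For property 2, the entries $Y^{\alpha k}$ are divergence-free by (2.1). Let $\hat f(y)=(y,f(y))$ and $\phi\in C_c^\infty(V)$. For constant forms $\omega$ on $\mathbb R^{n+m}$, of degree $n-1$ and $n-2$ respectively,

$$\omega(N(e_k))\,\partial_k\phi\,dy=d\phi\wedge\hat f^*\omega,\qquad \omega(Z(J^\alpha,e_k))\,\partial_k\phi\,dy=du^\alpha\wedge d\phi\wedge\hat f^*\omega .$$

A wedge product of differentials of Lipschitz functions is weakly closed, so both integrals vanish.

For property 3, take $\eta=e_n$ after a rotation. Then $N(\eta)=\pm\hat Fe_1\wedge\dots\wedge\hat Fe_{n-1}$. Its component in $\wedge^{n-2}\mathbb R^n\otimes\mathbb R^m$ is linear in $F$, with squared norm $\sum_{j<n}|Fe_j|^2$. Hence

$$|(W^k(F)-W^k(X))\eta_k|^2\ge\big|(F-X)|_{\eta^\perp}\big|^2+\sigma|(Y(F)-Y(X))\eta|^2,$$

and (2.2) applies. □

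## 3 Local integral estimates

For $X\in\mathcal K$ and $M\in\mathbb R$, define

$$\beta=\beta_{X,M}=M-\Phi(Df)+|Df-X|^2 .$$

Where $M$ is an upper bound for $\Phi(Df)$, this function solves an adjoint equation.

**Lemma 3.1** *There is a bounded symmetric matrix field $B$ with $\partial_k\partial_lB^{kl}=0$ in $V$ such that*

$$c\,\beta\,I\le B\le C\beta\,I$$

*at almost every point where $\Phi(Df)\le M$.*

*Proof.* Write $W^k=W^k(Df)$ and $W_0^k=W^k(X)$. Set

$$B^{kl}=(M-\Phi)\,a^{kl}+\langle W^k-W^k_0,\,W^l-W^l_0\rangle .$$

The two-sided bound follows from Lemma 2.3(3) and the uniform positivity of $a$. By Lemma 2.3(1) the quadratic terms cancel:

$$B^{kl}=Ma^{kl}-\langle W^k,W^l_0\rangle-\langle W^k_0,W^l\rangle+\langle W_0^k,W_0^l\rangle .$$

Each term on the right is annihilated by $\partial_k$ or by $\partial_l$. □

We use the following facts from [3, Lemma 2.0 and Theorem 2.1]; see also [1]. Let $b^{kl}$ be smooth and uniformly elliptic, and let $\psi\ge0$ solve $\partial_k\partial_l(b^{kl}\psi)=0$ on $B_{2r}$. Then, with $p=n/(n-1)$,

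$$\int_{B_r}\psi\le C\int_{B_{r/2}}\psi,\qquad \big\langle\psi^p\big\rangle_{B_r}^{1/p}\le C\,\langle\psi\rangle_{B_r}.$$

Here $\langle\cdot\rangle_E$ is the average over $E$, and $C$ depends only on $n$ and the ellipticity constants.

Fix $\ell=16n$. Let $Q_r(z)$ be the cube with center $z$ and side $2r$.

**Lemma 3.2** *If $\Phi(Df)\le M$ almost everywhere in $B_{2\ell r}(z)\subset V$, then*

$$\big\langle\beta^p\big\rangle_{B_{\ell r}(z)}^{1/p}\le C\,\langle\beta\rangle_{B_r(z)}.$$

*Proof.* Mollify $B$ and $\beta$ at scale $\tau$, and add $\tau I$ and $\tau$ respectively. Call the results $B_\tau$ and $\beta_\tau$. On a slightly smaller ball, $B_\tau/\beta_\tau$ is a smooth uniformly elliptic matrix, and $\beta_\tau$ is a positive solution of the corresponding adjoint equation. Apply the reverse Hölder inequality once and the doubling inequality a bounded number of times, then let $\tau\to0$. □

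**Lemma 3.3** *Under the same assumption, let $Q=Q_r(z)$ and $s\ge\langle\beta\rangle_Q$, with $s>0$. Then*

$$\int_{Q\cap\{\beta>s\}}\beta^p\le Cs^p\,\big|Q\cap\{\beta>s/2\}\big| .$$

*Proof.* The Calderón–Zygmund decomposition gives disjoint dyadic subcubes $Q_j$ with $s<\langle\beta\rangle_{Q_j}\le2^ns$, outside of which $\beta\le s$ almost everywhere. By Lemma 3.2, $\int_{Q_j}\beta^p\le Cs^p|Q_j|$.

Let $E_j=Q_j\cap\{\beta>s/2\}$. By Hölder's inequality,

$$\frac s2|Q_j|\le\int_{E_j}\beta\le Cs\,|Q_j|^{1/p}|E_j|^{1-1/p}.$$

Thus $|Q_j|\le C|E_j|$. Summing over $j$ proves the lemma. □

## 4 Local gradient estimates

We now show that $f$ is regular wherever $\beta$ is small on average. For a cube $Q_r(z)$, put

$$P(r)=\langle Df\rangle_{Q_r(z)},\qquad E(r)=\big\langle|Df-P(r)|^2\big\rangle_{Q_r(z)} .$$

**Lemma 4.1** *There are $\theta\in(0,\frac14)$ and $\delta>0$, depending only on $n,m,\Lambda$, with the following property. Suppose that $\Phi(Df)\le M$ almost everywhere in $B_{2\ell r}(z)\subset V$, and that some $X\in\mathcal K$ satisfies*

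$$M-\Phi(X)\le\delta,\qquad |P(r)-X|+E(r)^{1/2}\le\delta .$$

*Then $E(\theta r)\le\frac14E(r)$.*

*Proof.* By translation and scaling, take $z=0$ and $r=1$. Write $P=P(1)$ and $E=E(1)$. The hypotheses give, on $Q_1$,

$$\beta\le C_1\big(\delta+|Df-P|\big),\qquad |Df-P|^2\le2\beta+2\delta^2 . \tag{4.1}$$

Let $\mathcal L=DY(P)$ and $R=Y(Df)-Y(P)-\mathcal L(Df-P)$. Then $|R|\le C|Df-P|^2\le C|Df-P|$, and by (2.1),

$$\operatorname{div}\mathcal L(Df-P)=-\operatorname{div}R .$$

For small $\delta$, Lemma 2.1 shows that the operator $\operatorname{div}(\mathcal LD\,\cdot)$ has a uniformly invertible symbol. Let $T$ be the operator on $\mathbb R^n$ that sends a matrix field $S$ to $D\phi$, where $\operatorname{div}(\mathcal LD\phi)=-\operatorname{div}S$. It is a Fourier multiplier, homogeneous of degree zero and smooth away from the origin. Hence it is bounded on $L^2$ and of weak type $(1,1)$.

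For $\rho\in\{1,\frac12\}$, the field

$$H_\rho=Df-P-T(R\,1_{Q_\rho})$$

is the gradient of a solution of the homogeneous system in $Q_\rho$, and its $L^2$ norm there is at most $CE^{1/2}$. By interior estimates,

$$|H_\rho|+|DH_\rho|\le CE^{1/2}\quad\text{on }Q_{\rho/2}. \tag{4.2}$$

The key claim is that $R$ is much smaller than $Df-P$ in $L^2$:

$$\int_{Q_{1/2}}|R|^2\le C\delta^{p-1}E. \tag{4.3}$$

Take $s=C_2\delta$. By (4.1) and (4.2), we can choose the constant $C_2$ so large that

$$\langle\beta\rangle_{Q_{1/2}}\le s,\qquad C_1\delta\le\frac s4,\qquad |H_1|\le\frac{s}{8C_1}\ \text{ on }Q_{1/2}.$$

At a point of $Q_{1/2}$ where $\beta>s/2$, (4.1) gives $|Df-P|>s/(4C_1)$. Hence $|T(R\,1_{Q_1})|>s/(8C_1)$ there. The weak type inequality yields

$$\big|Q_{1/2}\cap\{\beta>s/2\}\big|\le\frac Cs\int_{Q_1}|R|\le\frac{CE}{s}.$$

Lemma 3.3 now gives

$$\int_{Q_{1/2}\cap\{\beta>s\}}\beta^p\le C\delta^{p-1}E .$$

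Where $\beta>s$, we have $|R|^2\le C\beta^2\le C\beta^p$, by (4.1) and because $\beta$ is bounded and $p\le2$. Where $\beta\le s$, we have $|R|^2\le C\delta|Df-P|^2$. This proves (4.3).

Finally, (4.2) and (4.3) give

$$E(\theta)\le\big\langle|Df-P-H_{1/2}(0)|^2\big\rangle_{Q_\theta}\le C\big(\theta^2+\theta^{-n}\delta^{p-1}\big)E .$$

Choose first $\theta$ and then $\delta$ small. □

**Corollary 4.1** *There is $\epsilon_0=\epsilon_0(n,m,\Lambda)>0$ with the following property. If $\Phi(Df)\le M$ almost everywhere in $B_{3\ell r}(z)\subset V$, and*

$$\langle\beta_{X,M}\rangle_{Q_{2r}(z)}\le\epsilon_0$$

*for some $X\in\mathcal K$, then $f$ is smooth near $z$.*

*Proof.* The hypothesis gives $\langle|Df-X|^2\rangle_{Q_{2r}(z)}\le\epsilon_0$ and $M-\Phi(X)\le C\sqrt{\epsilon_0}$. So for cubes centered at any point of $Q_r(z)$,

$$|P(r)-X|+E(r)^{1/2}\le C\sqrt{\epsilon_0}.$$

We also have $|P(\theta^{j+1}r)-P(\theta^jr)|\le\theta^{-n/2}E(\theta^jr)^{1/2}$. If $\epsilon_0$ is small, it follows by induction that Lemma 4.1 applies at every scale $\theta^jr$, with the same $X$ and $M$, and that $E(\theta^jr)\le4^{-j}E(r)$.

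By Campanato's criterion [5], $f$ is $C^{1,\alpha}$ near $z$. By Lemma 2.2 it is smooth there. □

## 5 Proof of Theorem A

*Proof of Theorem A.* Let $\mathcal S\subset V$ be the relatively closed set of points near which $f$ is not smooth. Suppose that $z_0\in\mathcal S$, and put

$$M_0=\lim_{\rho\to0}\ \operatorname*{ess\,sup}_{B_\rho(z_0)}\Phi(Df).$$

Let $0<\epsilon<\epsilon_0/2$. Choose $\rho$ such that $B_\rho(z_0)\subset V$ and

$$M=\operatorname*{ess\,sup}_{B_\rho(z_0)}\Phi(Df)<M_0+\epsilon .$$

By the definition of $M_0$, there is a Lebesgue point $z$ of $Df$ with

$$|z-z_0|<\frac{\rho}{2\ell},\qquad Df(z)\in\mathcal K,\qquad M-\Phi(Df(z))<2\epsilon .$$

With $X=Df(z)$, the averages of $\beta_{X,M}$ over small cubes centered at $z$ converge to $M-\Phi(Df(z))<\epsilon_0$. By Corollary 4.1, $z\notin\mathcal S$.

Let $d=\operatorname{dist}(z,\mathcal S)\le|z-z_0|$, and choose $z_1\in\mathcal S$ with $|z_1-z|=d$. We show that $z_1$ is a regular point when $\epsilon$ is small.

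On $B_d(z)$ the function $\psi=M-\Phi(Df)$ is smooth and nonnegative. By Lemma 2.2,

$$\partial_k(a^{kl}\partial_l\psi)=\partial_k\partial_l(a^{kl}\psi)\le-c|D^2f|^2, \tag{5.1}$$

where we used $\partial_ka^{kl}=0$. Since $\psi(z)<2\epsilon$, the weak Harnack inequality [6, Theorem 8.18] gives

$$\langle\psi\rangle_{B_{d/4}(z)}\le C\epsilon .$$

Multiply (5.1) by a cut-off function and integrate by parts twice. This gives

$$d^2\big\langle|D^2f|^2\big\rangle_{B_{d/8}(z)}\le C\epsilon .$$

By the Poincaré inequality, some value $X\in\mathcal K$ of $Df$ on $B_{d/8}(z)$ satisfies $\langle|Df-X|^2\rangle_{B_{d/8}(z)}\le C\epsilon$. For this $X$,

$$\langle\beta_{X,M}\rangle_{B_{d/8}(z)}\le C\epsilon .$$

Lemma 3.2 does not require smoothness, so it carries this estimate across the singular set:

$$\langle\beta_{X,M}\rangle_{B_{2nd}(z)}\le C\epsilon .$$

Since $Q_d(z_1)\subset B_{2nd}(z)$, we get $\langle\beta_{X,M}\rangle_{Q_d(z_1)}\le C\epsilon$. All the balls used, including $B_{3\ell d/2}(z_1)$, lie in $B_\rho(z_0)$.

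The constant $C$ does not depend on $\epsilon$. If $C\epsilon\le\epsilon_0$, Corollary 4.1 shows that $f$ is smooth near $z_1$, a contradiction.

Hence $\mathcal S$ is empty and $u$ is $C^1$. It is analytic by [13]. □

*Proof of Corollary A.* Take $L=\{0\}\times\mathbb R^n$ and let $f$ be a local inverse of $u$. Then $\mu_1^2\mu_2^2\le2$, and $\mu_2$ is bounded below by the reciprocal of the local Lipschitz constant of $u$. Hence $\mu_2^2(\mu_1^2-1)\le2-\mu_2^2$ stays away from $2$. □

*Proof of Theorem B.* Locally, after a reflection, $Df$ lies in the compact set $\mathcal K=\{|F|\le\Lambda,\ \det F\ge\Lambda^{-1}\}$. We now take

$$Y(F)=\tfrac12|F|^2I-F^TF,\qquad \Phi=\operatorname{tr}Y+\sigma|Y|^2,$$

and replace the matrix $a$ by $I$. The preceding argument used only the equation $\operatorname{div}Y(Df)=0$, the invertibility of the symbol, and Lemmas 2.2 and 3.1. It remains to verify the last three.

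*The symbol.* We have $[DY(X)(b\otimes\eta)]\eta=-X^Tb$ for $|\eta|=1$, and this map is invertible.

*Lemma 2.2.* Suppose $f$ is $C^{1,\alpha}$ on an open set. Its difference quotients solve divergence form systems with uniformly Hölder coefficients. The operator frozen at a point is $-X^T\Delta$ with $X$ invertible. By Schauder theory [5], $f$ is $C^{2,\alpha}$. Then (1.3) reads $Df^T\Delta f=0$, so $f$ is harmonic.

Since $\operatorname{tr}Y=\frac{n-2}2|F|^2$, it follows that

$$\Delta\Phi\ge(n-2-C\sigma)|D^2f|^2 .$$

Fix $\sigma$ so small that this gives (2.3) and that $S=I+2\sigma Y(X)\ge\frac12I$ for all $X\in\mathcal K$.

*Lemma 3.1.* Let $Z_{ik}(F)$ be the part of $Z(e_i,e_k)$ that is linear in $F$. As in Lemma 2.3, $\partial_kZ_{ik}(Df)=0$. The matrix $a$ of §2 satisfies $a(tF)=I+t^2Y(F)+O(t^4)$. The homogeneous parts of $Z$ are mutually orthogonal, so the terms of order $t^2$ in (2.5) give

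$$\langle Z_{ik},Z_{jl}\rangle=Y^{ij}\delta^{kl}+\delta^{ij}Y^{kl}-Y^{il}\delta^{jk}-\delta^{il}Y^{jk}. \tag{5.2}$$

With $F=Df$, set

$$B^{kl}=\Big(M-\Phi(X)-\big\langle S,\,Y(F)-Y(X)\big\rangle\Big)\delta^{kl}+\sum_{i,j}S_{ij}\big\langle Z_{ik}(F-X),Z_{jl}(F-X)\big\rangle .$$

Expand the last term using (5.2). The terms $\langle S,Y(F)\rangle\delta^{kl}$ cancel. Every remaining term is annihilated by $\partial_k$ or $\partial_l$, so $\partial_k\partial_lB^{kl}=0$.

The coefficient of $\delta^{kl}$ in the first term equals $M-\Phi(F)+\sigma|Y(F)-Y(X)|^2$. For a unit vector $\eta$ we also have

$$\sum_i|Z_{ik}(F-X)\eta_k|^2=(n-2)\big|(F-X)|_{\eta^\perp}\big|^2 .$$

Therefore

$$B^{kl}\eta_k\eta_l\ge M-\Phi(F)+\sigma|Y(F)-Y(X)|^2+\tfrac{n-2}{2}\big|(F-X)|_{\eta^\perp}\big|^2 .$$

Since $n\ge3$, $Y(F)$ determines $F^TF$ linearly. As in the last step of the proof of Lemma 2.1, $F^TF$ and $F|_{\eta^\perp}$ determine $F$ smoothly when $\det F>0$. Hence $B\ge c\beta I$ where $\Phi(Df)\le M$. The upper bound is clear.

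The proof of Theorem A now shows that $f$ is smooth, and therefore harmonic. □
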